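\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\Dt}{D_{\mathrm{taylor}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}

\begin{document}

\title{Taylor dispersion in convex ducts with absorbing walls:\\
Gaussian spreading before transverse mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound every cumulant of the convective displacement of particles that survive in Poiseuille flow through an absorbing duct, at all times and uniformly over all convex cross-sections. After uniform injection the $j$th cumulant differs from its linear growth law by at most $j!\,(Cv_0/\lambda_0)^j$, where $v_0$ is the velocity scale, $\lambda_0$ the decay rate and $C$ an absolute constant. The transverse mixing time does not enter, and the distribution approaches a Gaussian at a rate bounded independently of the aspect ratio $W$. At any fixed nonzero absorption, the growth rates of all cumulants tend to their parallel-plate values with an error $O(W^{-2/3})$, whatever the convex shape. These statements fail for reflecting walls. The ellipse shows that the length $v_0/\lambda_0$ is optimal, and the rhombus that the exponent $2/3$ is. For the rectangle we obtain the exact crossover by which absorption removes the side-wall factor $7.95$ from the dispersion coefficient.
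\end{abstract}

\maketitle

A solute carried along a duct spreads because diffusion keeps moving its particles between streamlines of different speed. Once the particles have explored the cross-section, which takes a mixing time $\tau$, the cloud is nearly Gaussian, with a drift velocity $v_e$ and a convective variance $2\Dt t$ \cite{taylor,aris}. Many ducts, from microchannels to rock fractures, are slender, with a depth $2\ell$ and a much larger breadth $2W\ell$. If the walls reflect, such a duct mixes slowly, $\tau\sim W^2\ell^2/D$ for molecular diffusivity $D$, and it is poorly described by a pair of parallel plates. As $W\to\infty$, the coefficient $\Dt$ of a rectangle tends to $7.95$ times the plate value \cite{doshi,chatwin}, while that of an ellipse grows like $W^2$ \cite{aris,guell,ajdari}.

The drift and dispersion with absorbing walls were found by Sankarasubramanian and Gill \cite{gill} and by Lungu and Moffatt \cite{lungu}, and Barton \cite{barton} developed the long-time expansion. Biswas and Sen \cite{biswas} expressed all moments through the transverse modes. They checked that the first five cumulants are linear in time for $t\gg\tau$, asserted this for all orders, and worked out the plates. Later work has computed transport coefficients of reactive rectangles and ellipses \cite{navardi} and transient moments in channels and tubes \cite{wang,jiang,guan}. For one fixed duct, linear growth at every order follows from the standard description of cumulants by a perturbed principal eigenvalue \cite{kato,haynes}. General Markov theory also supplies a central limit theorem for the survivors \cite{ocafrain} and, given a spectral gap, Berry--Esseen bounds \cite{ferre}. The error estimates of these theories depend on $\tau$. This is a serious restriction when particles are being lost: in a wide rectangle, the fraction that remains at time $\tau$ is exponentially small in $W^2$.

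Here we remove the mixing time from the problem. For Poiseuille flow in any convex duct we prove that all cumulants follow their linear laws from $t=0$ onwards, with errors set only by the distance travelled in one lifetime [Eq.~\eqref{eq:main}]. The growth rates approach those of the plates as the duct becomes slender [Eq.~\eqref{eq:univ}], and both the dispersion coefficient and the distance from a Gaussian obey bounds that are independent of the shape [Eqs.~\eqref{eq:DT} and \eqref{eq:BE}]. We know of no earlier estimates with this uniformity. The reason for it is that a particle lags behind the plate flow only where the duct narrows or ends, and there it is also absorbed faster. A large lag is therefore unlikely in a survivor, however slowly the duct mixes.

Let the cross-section $A$ be a bounded open convex set in the $(y,z)$ plane. We place it between the lines $y=\pm\ell$, touching both at $z=0$, so that its projection $J$ on the $z$ axis has length $2W\ell$ with $W\ge1$. This can always be done by taking $y$ along the least width, since a small rotation would reduce the width if the two contact sets had no common $z$. The velocity along $x$ and the transverse density $n$ satisfy
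\begin{subequations}
\begin{align}
-\nabla^2v&=2v_0/\ell^2, & \pd_tn&=D\nabla^2n &&\text{in }A,\\
v&=0, & D\,\hat e\cdot\nabla n&=-\rho\,n &&\text{on }\pd A,
\end{align}
\end{subequations}
where $\hat e=(e_y,e_z)$ is the outward normal. Thus $v_0$ is the central speed that the same pressure gradient would produce between plates at $y=\pm\ell$. We put
\begin{equation}
\alpha=\rho\ell/D\in(0,\infty],\qquad \beta=\min(\alpha,1).
\end{equation}
The particles start at $x=0$ with a density $n_0$ such that $1/M\le n_0\le1$; uniform injection has $M=1$. As in \cite{biswas}, $x(t)$ is the time integral of $v$ along a trajectory, and averages are taken over the particles alive at time $t$. The cumulants of $x(t)$ are denoted by $\kappa_j(t)$. Molecular diffusion along $x$ only adds an independent Gaussian of variance $2Dt$.

In the derivation we set $\ell=D=v_0=1$ and keep $\alpha$ finite until the end. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. We write $(f,g)=\int_Afg$, without complex conjugation, and $\|\cdot\|$ for the $L^2(A)$ norm. Let $\HH$ be the operator with form $(g,\HH f)=\int_A\nabla f\cdot\nabla g+\alpha\oint_{\pd A}fg$ on $H^1(A)$. Its normalized modes are $\psi_0>0,\psi_1,\dots$, its eigenvalues are $\lambda_0<\lambda_1\le\dots$, and $\tau=1/(\lambda_1-\lambda_0)$. The Feynman--Kac formula collects the moments of \cite{biswas} into
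\begin{equation}\label{eq:FK}
\langle e^{kx(t)}\rangle=\frac{Z(k,t)}{Z(0,t)},\qquad
Z(k,t)=\bigl(1,e^{-t(\HH-kv)}n_0\bigr).
\end{equation}
Let $\lambda(k)$ be the lowest eigenvalue of $\HH-kv$, continued to complex $k$, and let $\mu(k)$ be the same quantity for the plates at the same $\alpha$. The growth rates are $c_j=-\lambda^{(j)}(0)$ and $c_j^\parallel=-\mu^{(j)}(0)$. In particular, with $v_{0l}=(\psi_0,v\psi_l)$,
\begin{equation}\label{eq:rates}
v_e=c_1=v_{00},\qquad \Dt=\frac{c_2}{2}=\sum_{l\ge1}\frac{v_{0l}^2}{\lambda_l-\lambda_0}.
\end{equation}
Ordinary perturbation theory controls $\lambda(k)$ for $|k|\lesssim1/\tau$, a disc that shrinks to a point in a slender duct. Our aim is to control both $\lambda(k)$ and $Z(k,t)$ on the fixed disc $|k|\le c\beta$. We first compare the duct with the plates, then locate the survivors and estimate the gap, and finally sum over the modes by a contour integral.

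Between the plates the velocity is $U=1-y^2$ and the lowest mode is $\phi=\cos\theta y$, where $\theta\tan\theta=\alpha$ and $0<\theta<\pi/2$. Its decay rate $\mu_0=\theta^2$ lies between $c\beta$ and $C\beta$. We seek the lowest mode of $-\pd_y^2-kU$ as $\Phi=\phi r$, with $r$ even, $r(0)=1$ and $\mu(k)=\mu_0+\eta$. Then $(\phi^2r')'=-(\eta+kU)\phi^2r$ and $r'(0)=r'(1)=0$, or equivalently
\begin{equation}
r(y)=1+\int_0^y\frac{dy_1}{\phi(y_1)^2}\int_{y_1}^1(\eta+kU)\phi^2r\,dy_2,
\qquad
\eta=-k\,\frac{\int_0^1U\phi^2r\,dy}{\int_0^1\phi^2r\,dy}.
\end{equation}
If $|r-1|\le1/2$, then $|\eta|\le3|k|$. Since $\phi$ decreases on $[0,1]$, the right side of the first equation has derivative at most $6|k|(1-y)$ in modulus. For the same reason it has Lipschitz constant $C|k|$ as a map of $r$ in the supremum norm. It is therefore a contraction for $|k|\le c$, and its fixed point is analytic in $k$ and obeys
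\begin{equation}\label{eq:r}
|\mu(k)-\mu_0|\le3|k|,\qquad |r-1|\le3|k|,\qquad |r'(y)|\le6|k|(1-|y|).
\end{equation}
For real $k$ the function $\Phi$ is positive, so it is indeed the lowest mode.

In the duct we write $v=U-u$. The velocity deficit $u$ is harmonic and equals $1-y^2$ on the wall, so $0\le u\le1$. Let $T_k=\HH-kv-\mu(k)$. One integration by parts and the equation for $\Phi$ give, for $f,g\in H^1(A)$,
\begin{equation}\label{eq:identity}
(\Phi g,T_k\Phi f)=\int_A\Phi^2\,(\nabla f\cdot\nabla g+k\,ufg)
+\oint_{\pd A}\Bigl(b+e_y\frac{r'}{r}\Bigr)\Phi^2fg,
\qquad b=\alpha+e_y\frac{\phi'}{\phi}.
\end{equation}
The plate flow has dropped out, and only the deficit is left. Convexity of the tangent gives $|\phi'/\phi|\le\alpha|y|$. At $k=0$, with $w=\phi f$, we thus have
\begin{equation}\label{eq:q}
q[w]\equiv(\bar w,T_0w)=\int_A\phi^2|\nabla f|^2+\oint_{\pd A}b\,\phi^2|f|^2,
\qquad b\ge\alpha(1-|y|).
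\end{equation}
This form measures the decay rate in excess of that between the plates. Its lowest eigenvalue is
\begin{equation}
\eps=\lambda_0-\mu_0>0 .
\end{equation}

Let the slice of $A$ at a given $z$ be $y_-(z)<y<y_+(z)$, with half-width $h(z)$. The narrowing $d(z)=2-2h(z)$ is convex, with $0\le d\le2$ and $d(0)=0$. Stretching a slice to $(-1,1)$ and using $h\le1$ shows that
$\int|\pd_yw|^2dy+\alpha\sum_\pm|w(y_\pm)|^2\ge(\mu_0/h)\int|w|^2dy$.
The element of arc length on the wall is at least $dz$, and $1/h-1\ge d/2$. Hence
\begin{equation}\label{eq:slice}
\|\pd_zw\|^2+\frac{\mu_0}{2}\int_Ad\,|w|^2\le q[w],
\qquad \|\pd_yw\|^2\le q[w]+\mu_0\|w\|^2,
\end{equation}
the second inequality being immediate from the definition of $q$.

We can now express the link between lag and absorption as an inequality,
\begin{equation}\label{eq:hardy}
\int_Au\,|w|^2\le\frac{C}{\beta}\,q[w].
\end{equation}
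Where $d\ge1/2$ it follows from \eqref{eq:slice} and $u\le1$. The rest of $A$, which we call the core, lies over an interval $(z_1,z_2)$, and each of its slices contains $|y|<1/2$. Let $\nu$ be the measure with density $d(z)$ on this interval and with unit masses at $z_1$ and $z_2$. Put $K(z)=\int e^{-|z-z'|}\nu(dz')$, so that $K\le3$. Since $K''-K=-2\nu$, the function $K(z)\cos y$ is superharmonic. At the ends of the core $K\ge1\ge u$. On its upper and lower walls $u\le2d(z)\le2eK(z)$, because $\nu$ gives mass at least $d(z)$ to the closed unit interval that starts at $z$ and points away from the origin. The maximum principle therefore gives $u\le CK$ in the core.

Now let $F(z)=\int_{-1/2}^{1/2}f\,dy$, and note that $\phi^2\ge1/2$ for $|y|\le1/2$. Because $\phi$ decreases with $|y|$, we have $\phi(y)|f(y,z)-f(0,z)|\le\int\phi\,|\pd_yf|\,dy$ on each slice. Together with \eqref{eq:q} and \eqref{eq:slice} this gives
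\begin{equation}\label{eq:F}
\int_{\rm core}\phi^2|f-F|^2+\int_{z_1}^{z_2}\bigl(|F'|^2+\beta\,d\,|F|^2\bigr)dz\le Cq[w].
\end{equation}
To bound $F(z_i)$, follow a line of fixed $|y|<1/2$ outwards from $z_i$ to the wall. On this possibly empty segment $d\ge1/2$, and
$|f(y,z_i)|^2\le|f_{\rm wall}|^2+\int(|f|^2+|\pd_zf|^2)\,dz$.
At its wall end $b\ge\alpha/2$, so integration over $y$ gives $|F(z_i)|^2\le Cq[w]/\beta$. Finally, multiply
\begin{equation}
|F(z)|^2\le2|F(z')|^2+2|z-z'|\,\Bigl|\int_{z'}^z|F'|^2\Bigr|
\end{equation}
by $e^{-|z-z'|}$ and integrate against $dz\,\nu(dz')$ over $[z_1,z_2]^2$. No unit interval has $\nu$-mass above $3$, so
$\int K|F|^2dz\le C\int|F|^2d\nu+C\int|F'|^2dz\le Cq[w]/\beta$.
With the first term of \eqref{eq:F}, this proves \eqref{eq:hardy}.

We turn to the location of the survivors. For $s>0$ let $J_s$ be the subinterval of $J$ on which $\mu_0d(z)<8s$, let $L(s)$ be its length, and let $A_s$ be the part of $A$ over it. We write $L_0=L(\eps)$. This is a version, for partial absorption, of the length that Jerison and Grieser used for the Dirichlet modes of convex domains \cite{jerison}. Convexity of $d$ and $d(0)=0$ imply
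\begin{equation}\label{eq:convex}
L(as)\ge aL(s)\quad(0<a\le1),\qquad
L(s)\ge2W\min\Bigl(1,\frac{s}{\mu_0}\Bigr),\qquad
s\Bigl(1+\frac{|z|}{L(s)}\Bigr)\le2s+\mu_0d(z).
\end{equation}
By \eqref{eq:slice}, the integral of $|w|^2$ outside $A_s$ is at most $q[w]/(4s)$.

A trial function adapted to $A_s$ is
\begin{equation}
w_s=\chi(z)\,\phi(p),\qquad p=\frac{2y-y_+-y_-}{2h}.
\end{equation}
Here $\chi$ is a piecewise linear cutoff. For a fixed $0<\delta\le1/12$, it vanishes outside $J_s$ and within $\delta L/2$ of its ends, and equals $1$ at the points of $J_s$ farther than $\delta L$ from them, where $L=L(s)$. On its support, convexity gives $h\ge\delta/2$ and $|y_\pm'|\le4/(\delta L)$. Three terms contribute to $q[w_s]$. The transverse excess on a slice is at most $\mu_0(h^{-2}-1)\int w_s^2\,dy\le C_\delta s$. The $z$ derivative satisfies $|\pd_zw_s|\le C_\delta/L$. The excess of arc length over $dz$ contributes at most $C_\delta/L$ in total, since $\alpha\phi(1)^2=\theta\sin\theta\cos\theta\le1$. Therefore
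\begin{equation}\label{eq:trial}
0\le w_s\le1,\qquad \|w_s\|^2\ge c_\delta L,\qquad q[w_s]\le C_\delta\,(sL+1/L).
\end{equation}
We shall only use absolute values of $\delta$, and drop the subscript.

It follows that $\eps\le C_1(s+L(s)^{-2})$ for every $s$, with an absolute $C_1\ge1$. Taking $s=\eps/(2C_1)$ and using the first inequality of \eqref{eq:convex}, we find $L_0\le C\eps^{-1/2}$. The second then gives $W\min(1,\eps/\mu_0)\le C\eps^{-1/2}$, and in particular $\eps\le C$. A constant trial function gives $\lambda_0\le\alpha|\pd A|/|A|\le4\alpha$, since $|\pd A|\le8W$ and $|A|\ge2W$. Combining these facts,
\begin{equation}\label{eq:eps}
c\beta\le\lambda_0\le C\beta,\qquad \eps\le C\beta\,(1+\beta W^2)^{-1/3}.
\end{equation}

We also need to know that slow modes cannot concentrate. Take any subinterval of $J$ whose closure contains $0$, of length $L'$, and divide $z$ by $L'$ in the part $A'$ of $A$ over it. The result is a convex set of area at least $1$ inside a $2\times1$ rectangle. Its inradius is at least its area divided by its perimeter, hence at least $1/6$. Such sets are uniformly bi-Lipschitz images of a disc, so the Sobolev, Poincar\'e and Trudinger inequalities \cite{GT} hold on them with absolute constants. Call $w$ \emph{slow} if $\|w\|=1$ and $q[w]\le2\eps$. By \eqref{eq:slice} and the embedding $H^1\subset L^4$, a slow $w$ satisfies
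\begin{equation}\label{eq:L4}
\int_{A_\eps}|w|^2\ge\frac12,\qquad
\int_{A'}|w|^4\le\frac{C}{L'}\,(1+\eps L'^2)^2 .
\end{equation}
If $L_0<L'=\min(2W,\eps^{-1/2})$, choose $A'\supset A_\eps$ and $w=\psi_0$. The Cauchy--Schwarz inequality gives $1/4\le CL_0/L'$. Taking instead $A'=A_\eps$, and using $\int\psi_0^2\le(\int\psi_0)^{2/3}(\int\psi_0^4)^{1/3}$ on that set, bounds $\int\psi_0$ from below. Thus
\begin{equation}\label{eq:L0}
c\min(2W,\eps^{-1/2})\le L_0\le C\eps^{-1/2},\qquad (1,\psi_0)^2\ge cL_0 .
\end{equation}
In particular $L_0\ge c$.

Although the gap $1/\tau$ closes in a slender duct, it never becomes small compared with $\eps$. There is an absolute $\gamma\in(0,1]$ such that
\begin{equation}\label{eq:gap}
\lambda_1-\lambda_0\ge\gamma\eps .
\end{equation}
To see this, work in the coordinates $(y,z/L_0)$ and shrink $A_\eps$ by the factor $1-6\delta$ about the centre of a largest inscribed disc. The image $S$ is at distance at least $\delta$ from $\pd A_\eps$ in these coordinates, so $w_\eps\ge\delta$ on $S$. The area removed, in the original coordinates, is at most $24\delta L_0$. By \eqref{eq:L4} we can fix an absolute $\delta$ so that $\int_S|w|^2\ge1/4$ for every slow $w$. We now use the ground-state identity, valid for bounded real $w\in H^1(A)$,
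\begin{equation}\label{eq:gs}
q[w]-\eps\|w\|^2=\int_A\psi_0^2\,|\nabla(w/\psi_0)|^2=\|\nabla w-w\nabla\ln\psi_0\|^2,
\end{equation}
to estimate $\ln\psi_0$, following an idea of Moser \cite{moser}. Take $w=w_\eps$, for which $q[w]\le C/L_0$. With \eqref{eq:slice} we obtain
\begin{equation}
\int_S|\pd_y\ln\psi_0|^2\le CL_0,\qquad \int_S|\pd_z\ln\psi_0|^2\le C/L_0 .
\end{equation}
So $\ln\psi_0$ has bounded Dirichlet integral on the rescaled $S$, and Trudinger's inequality gives $\|\psi_0\|_4\|\psi_0^{-1}\|_4\le C$ there. For a function $g$ with mean $g_S$ over $S$, the H\"older and Sobolev--Poincar\'e inequalities on the rescaled $S$ then give
\begin{equation}
\|\psi_0(g-g_S)\|_2\le\|\psi_0\|_4\|g-g_S\|_4\le C\|\psi_0\|_4\|\nabla g\|_{4/3}\le C\|\psi_0\nabla g\|_2 .
\end{equation}
Take $g=\psi_1/\psi_0$ and return to the original coordinates. By \eqref{eq:gs},
$\int_S(\psi_1-g_S\psi_0)^2\le CL_0^2(\lambda_1-\lambda_0)$.
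If $\lambda_1-\lambda_0\le\eps$, the function $\psi_1-g_S\psi_0$ has norm at least $1$ and is slow once normalized, so the left side is at least $1/4$. Since $L_0^2\le C/\eps$, this proves \eqref{eq:gap}.

We are ready to let $k$ be complex. Let $\Sigma$ be the complex plane with two open sets removed: the disc $|\zeta-\eps|<\gamma\eps/4$ and the wedge $|\arg(\zeta-\eps-\gamma\eps/2)|<\pi/4$. By \eqref{eq:gap}, every eigenvalue $E$ of $T_0$ satisfies $|E-\zeta|\ge c(E+|\zeta|)$ for $\zeta\in\Sigma$. Give $H^1(A)$ the norm
\begin{equation}
N(w)=\bigl(q[w]+|\zeta|\,\|w\|^2\bigr)^{1/2}.
\end{equation}
Then $T_0-\zeta$ maps this space onto its dual, with an inverse of norm at most $C$.

Most particles may start far from the region where they could survive, and we discount them with a weight. Fix $s\ge\eps$. If $2W\ge\eps^{-1/2}$, let $m(z)=(1+|z|/L(s))^\sigma$, with $0<\sigma\le1/2$ to be chosen. Otherwise let $m=1$; in that case \eqref{eq:L0} gives $L(s)\ge L_0\ge cW$. In both cases $|m'/m|\le C\sigma\sqrt\eps$. Consider $\widetilde T=rm^{-1}(T_k-\zeta)\,mr$. For $w_1=\phi f$ and $w_2=\phi g$, Eq.~\eqref{eq:identity} gives
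\begin{align}
(w_2,\widetilde Tw_1)={}&\int_Ar^2\phi^2\Bigl[\nabla f\cdot\nabla g+\frac{m'}{m}(f\pd_zg-g\pd_zf)
+\Bigl(ku-\zeta-\frac{m'^2}{m^2}\Bigr)fg\Bigr]\nonumber\\
&+\oint_{\pd A}(br^2+e_yrr')\,\phi^2fg .
\end{align}
We compare this with $T_0-\zeta$ term by term. The factor $r^2$ is $1+O(|k|)$ by \eqref{eq:r}. The term in $u$ is controlled by \eqref{eq:hardy}, and those in $m'$ by $\eps\|w\|^2\le q[w]$. On the wall, \eqref{eq:r} and \eqref{eq:q} give $|r'|\le6|k|\,b/\alpha$. Hence
\begin{equation}
\bigl|\bigl(w_2,[\widetilde T-(T_0-\zeta)]w_1\bigr)\bigr|\le C\,(\sigma+|k|/\beta)\,N(w_1)N(w_2).
\end{equation}
We fix small absolute values of $\sigma$ and $c_*$. For $|k|\le c_*\beta$, the Neumann series shows that $\widetilde T$ also has an inverse of norm at most $C$.

Two things follow. First, $T_k$ has no spectrum in $\Sigma$. Its spectral projection for the removed disc is analytic in $k$ and so keeps rank one \cite{kato}. The eigenvalue in that disc is analytic and satisfies
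\begin{equation}\label{eq:epsk}
\eps(k)=\lambda(k)-\mu(k),\qquad |\eps(k)-\eps|\le\gamma\eps/4\qquad(|k|\le c_*\beta).
\end{equation}
Second, let $|g|\le1$ on $A$, and let $\zeta\in\Sigma$ have $|\zeta|\ge s/2$. The solution of $(T_k-\zeta)w=g$ is $w=mr\widetilde w$, where $\widetilde T\widetilde w=rg/m$. By \eqref{eq:slice} and \eqref{eq:convex}, every $w_1\in H^1(A)$ obeys
\begin{equation}\label{eq:weight}
s\int_A\bigl(1+|z|/L(s)\bigr)|w_1|^2\le CN(w_1)^2 .
\end{equation}
The squared dual norm of $rg/m$ is therefore at most $(C/s)\int_Am^{-2}(1+|z|/L(s))^{-1}$, which is at most $CL(s)/s$ for either choice of $m$. Thus $N(\widetilde w)^2\le CL(s)/s$. Applying \eqref{eq:weight} to $\widetilde w$ and using $m^2\le1+|z|/L(s)$, we get
\begin{equation}\label{eq:res}
\|(T_k-\zeta)^{-1}g\|\le C\sqrt{L(s)}\,/s .
\end{equation}

Given $t>0$, we now choose $s=\max(\eps,1/t)$ and write $e^{-tT_k/2}g$ as the integral of $e^{-t\zeta/2}(\zeta-T_k)^{-1}g/(2\pi i)$ around the spectrum. For $t\le1/\eps$ we use the rays $\arg(\zeta+s)=\pm\pi/4$, and \eqref{eq:res} bounds the integral by $C\sqrt{L(s)}$. For $t>1/\eps$ we use the boundary of $\Sigma$. The circle contributes $e^{-t\eps(k)/2}$ times the spectral projection of $g$, whose norm is at most $C\sqrt{L_0}$ by \eqref{eq:res}. The sides of the wedge contribute at most $C\sqrt{L_0}\,e^{-t(1+\gamma/2)\eps/2}$. In view of \eqref{eq:epsk}, both cases give $\|e^{-t[T_k-\eps(k)]/2}g\|\le C\sqrt{L(s)}$. The operator $T_k$ is symmetric under the pairing $(\cdot,\cdot)$, so we may let half of the propagator in \eqref{eq:FK} act on $1$ and half on $n_0$. The result is
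\begin{equation}\label{eq:upper}
G(k,t)\equiv e^{t\lambda(k)}Z(k,t),\qquad |G(k,t)|\le CL(s)\qquad(|k|\le c_*\beta).
\end{equation}

At $k=0$ there is a matching lower bound,
\begin{equation}\label{eq:lower}
G(0,t)\ge cL(s)/M .
\end{equation}
Indeed, positivity of the propagator and \eqref{eq:L0} give $MG(0,t)\ge(1,e^{-t(T_0-\eps)}1)\ge(1,\psi_0)^2\ge cL_0$. This suffices if $s=\eps$ or $2W<\eps^{-1/2}$. In the remaining case $s=1/t$ and $L(s)^{-2}\le C\eps\le Cs$, so that $q[w_s]\le C\|w_s\|^2/t$ by \eqref{eq:trial}. Positivity and Jensen's inequality then give
$MG(0,t)\ge(w_s,e^{-tT_0}w_s)\ge\|w_s\|^2e^{-tq[w_s]/\|w_s\|^2}\ge cL(s)$.

The length $L(s)$, which carries the dependence on the shape, cancels between \eqref{eq:upper} and \eqref{eq:lower}. The Schwarz lemma gives $|G(k,t)/G(0,t)-1|\le CM|k|/\beta$. For $|k|\le c\beta/M$ the ratio therefore has an analytic logarithm $R$, and
\begin{equation}\label{eq:cgf}
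\ln\langle e^{kx(t)}\rangle=t\,[\lambda_0-\lambda(k)]+R(k,t),\qquad |R(k,t)|\le CM|k|/\beta\le1 .
\end{equation}
Perfect absorption is included by letting $\alpha\to\infty$. The forms increase to the Dirichlet form, so $\lambda(k)$, $\mu(k)$ and $Z(k,t)$ converge to their Dirichlet values for real $k$ \cite{kato}. Our bounds are uniform for $\alpha\ge1$, and Vitali's theorem carries them to the limit on the same complex discs, together with the convergence of all Taylor coefficients.

Cauchy's estimate applied to \eqref{eq:cgf} now yields our main result. In physical units, \emph{for every convex cross-section, every $\alpha\in(0,\infty]$, every order $j\ge1$ and every time $t\ge0$},
\begin{equation}\label{eq:main}
\boxed{\;|\kappa_j(t)-c_jt|\le j!\,\Bigl(\frac{CMv_0}{\lambda_0}\Bigr)^{j}.\;}
\end{equation}
By \eqref{eq:eps}, $\lambda_0$ is comparable to $\min(\rho/\ell,D/\ell^2)$. The transient is thus bounded in terms of the depth and the absorption alone, even at times far shorter than $\tau$, when the transverse density is nowhere near its final form. In the same way, \eqref{eq:epsk} and \eqref{eq:eps} give
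\begin{equation}\label{eq:univ}
|c_j-c_j^\parallel|\le j!\,\Bigl(\frac{Cv_0}{\lambda_0}\Bigr)^{j}\frac{\lambda_0}{(1+\beta W^2)^{1/3}} .
\end{equation}
At fixed $\alpha>0$, the drift, dispersion and skewness coefficients of the plates \cite{lungu,biswas} are therefore the $W\to\infty$ limits for \emph{every} family of convex ducts, and so are all the higher growth rates.

To deduce Gaussian behaviour we need the variance to grow at a rate bounded below. In fact
\begin{equation}\label{eq:DT}
c\,\frac{v_0^2\ell^2}{D}\le\Dt\le C\,\frac{v_0^2}{\lambda_0},
\end{equation}
so that for $\alpha\ge1$ Taylor's scaling holds with the \emph{smallest} transverse dimension. We return to reduced units. The upper bound is Cauchy's estimate again, since $|\lambda(k)-\lambda_0|\le C\beta$ for $|k|\le c_*\beta$. For the lower bound it is enough to take $\alpha$ finite. Equations \eqref{eq:rates} and \eqref{eq:gs} and the Cauchy--Schwarz inequality give, for bounded nonconstant $g\in H^1(A)$,
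\begin{equation}\label{eq:var}
\Dt\ge\frac{\bigl[\int_A(v-v_e)\,g\,\psi_0^2\bigr]^2}{\int_A|\nabla g|^2\psi_0^2}.
\end{equation}
Take $g=v$. Testing $-\nabla^2v=2$ against $v\psi_0^2$ bounds the denominator by $4+4\lambda_0\le C$. For the numerator, recall that $\int_S\psi_0^2\ge1/4$. Since $L_0\ge c$, the set $S$ is at distance at least $2a_0$ from the wall, with $a_0>0$ absolute. On the disc $B$ of radius $a_0$ about a point $P\in S$, Harnack's inequality \cite{GT} gives $\psi_0\ge c\,\psi_0(P)$. Testing $-\nabla^2(v-v_e)=2$ against a fixed bump function gives $\int_B(v-v_e)^2\ge c$. Hence $\int_B(v-v_e)^2\psi_0^2\ge c\,\psi_0(P)^2$. Integration over $P\in S$ yields $\int_A(v-v_e)^2\psi_0^2\ge c$, which proves \eqref{eq:DT}.

Now put $k=i\omega$ in \eqref{eq:cgf}. The logarithm of the characteristic function of $x(t)-v_et$ differs from $-\Dt t\omega^2$ by at most $Ct|\omega|^3/\beta^2+CM|\omega|/\beta$. For $|\omega|\le\omega_*=c\beta^2/M$ this error is at most $\Dt t\omega^2/2+1$. Esseen's smoothing inequality \cite{feller} then bounds the distance between the distribution functions by
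\begin{equation}
C\int_{-\omega_*}^{\omega_*}\Bigl(\frac{t\omega^2}{\beta^2}+\frac M\beta\Bigr)e^{-ct\omega^2}d\omega+\frac{C}{\omega_*\sqrt t}.
\end{equation}
In physical units, for every convex cross-section and every $t>0$,
\begin{equation}\label{eq:BE}
\sup_X\Bigl|\,\mathrm{Prob}\Bigl(\frac{x(t)-v_et}{\sqrt{2\Dt t}}\le X\Bigr)-\int_{-\infty}^X\frac{e^{-X'^2/2}}{\sqrt{2\pi}}\,dX'\Bigr|
\le\frac{CM}{\beta^2}\sqrt{\frac{\ell^2}{Dt}} .
\end{equation}
Moreover, \eqref{eq:lower} and \eqref{eq:convex} show that the surviving fraction is at least $c\,e^{-\lambda_0t}/[M(1+\lambda_0t)]$. A prescribed closeness to the Gaussian is thus reached after a time, and with a loss of material, that are both bounded independently of $W$.

Three examples show how much these bounds leave to spare. Consider first the ellipse $y^2+z^2/W^2<1$, where $v=(1-y^2-z^2/W^2)W^2/(1+W^2)$, and take $g=z^2/W^2$ in \eqref{eq:var}. The denominator is at most $4/W^2$. Under the uniform density, the covariance of $v$ and $g$ is $-W^2/[24(1+W^2)]$. The Poincar\'e inequality and $\lambda_0\le4\alpha$ show that $\psi_0^2$ is within $C(\alpha W^2)^{1/2}$ of the uniform density in $L^1$. There is therefore an absolute $a_1>0$ such that
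\begin{equation}
\Dt\ge cW^2\qquad\text{for }0\le\alpha W^2\le a_1 .
\end{equation}
For $\alpha\le a_1$, the ellipse with $W^2=a_1/\alpha$ attains the upper bound in \eqref{eq:DT} up to a constant. For larger $\alpha$ every duct does so. Also $0\le x(t)\le t$, whence $\kappa_2(t)\le t^2$, and at $t=\Dt$ we find $|\kappa_2(t)-c_2t|\ge\Dt^2$. So the length $v_0/\lambda_0$ in \eqref{eq:main} is optimal, up to a constant, at every absorption strength. At $\alpha=0$ the same error is at least $cW^4$, and no bound independent of the shape exists.

Consider next the perfectly absorbing rhombus, $|y|<h(z)=1-|z|/W$. The difference $h^2-y^2-v$ vanishes on the wall, and its negative Laplacian is $-2/W^2$ plus a line source of strength $4/W$ on $z=0$. Comparison with $-(1-y^2)/W^2$ and $(C/W)e^{-|z|}\cos y$ shows that it is $O(1/W)$. For small real $k$, we may thus replace $v$ by $h^2-y^2$ at a cost $O(1/W)$ in $\lambda(k)$. The lowest eigenvalue on a slice is then $V(z)=h^{-2}\mu(kh^4)$. It satisfies $V\ge\mu(k)+c|z|/W$ throughout, and for $|z|\le W/2$,
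\begin{equation}
V(z)=\mu(k)+[2\mu(k)-4k\mu'(k)]\,|z|/W+O(z^2/W^2).
\end{equation}
We now use the usual reduction for thin domains \cite{friedlander}. Replacing a trial function by its $L^2$ norm on each slice bounds the eigenvalue below by that of $-\pd_z^2+V$. Conversely, multiplying a function of $z$ supported in $|z|<W/2$ by the normalized slice mode adds only $O(W^{-2})$ to its Rayleigh quotient. After $z$ is divided by $W^{1/3}$, the potential $W^{2/3}[V-\mu(k)]$ converges locally uniformly to a multiple of $|z|$ and stays above $c|z|$. Both bounds therefore lead to the Airy problem, and
\begin{equation}
W^{2/3}\,[\lambda(k)-\mu(k)]\longrightarrow a_{\rm Ai}\,[2\mu(k)-4k\mu'(k)]^{2/3},
\end{equation}
where $-a_{\rm Ai}\approx-1.019$ is the first zero of $\mathrm{Ai}'$. By \eqref{eq:epsk} and \eqref{eq:eps}, the left side is analytic and bounded on a fixed disc. The limit may thus be differentiated any number of times, which gives the $W^{-2/3}$ term of every growth rate. With $\mu_0=\pi^2/4$, the first derivative gives
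\begin{equation}
\frac{v_e}{v_e^\parallel}=1-\frac{4a_{\rm Ai}}{3}\Bigl(\frac{2}{\pi^2W^2}\Bigr)^{1/3}+o(W^{-2/3}),
\end{equation}
so the power of $W$ in \eqref{eq:univ} cannot be improved.

The last example is the rectangle $|y|<1$, $|z|<W$. Here we can follow the disappearance of the side-wall factor exactly, by letting $W\to\infty$ at fixed $\xi=\alpha W$. The deficit is
\begin{equation}
u=\frac{32}{\pi^3}\sum_{l\ \rm odd}\frac{(-1)^{(l-1)/2}}{l^3}\,\cos\frac{l\pi y}{2}\;\frac{\cosh(l\pi z/2)}{\cosh(l\pi W/2)} .
\end{equation}
It decays exponentially away from each side wall. Its average over $y$, integrated over $0<z<W$, tends to $u_*=(128/\pi^5)\sum_{l\ \rm odd}l^{-5}\approx0.4202$. The modes are products of plate modes in $y$ and functions $W^{-1/2}X_l(z/W)$, where $X_l$ are the normalized plate modes with absorption parameter $\xi$ and eigenvalues $\mu_l(\xi)$.

In the sum \eqref{eq:rates}, the modes excited in $y$ have denominators bounded below, and $\|u\psi_0\|^2=O(1/W)$. Their contribution tends to the value for reflecting plates, $8/945$. The other modes are coupled to $\psi_0$ by $u$ alone, and have denominators $[\mu_l(\xi)-\mu_0(\xi)]/W^2$. Their matrix elements, multiplied by $W$, are uniformly bounded and tend to $-u_*\sum_\pm X_0(\pm1)X_l(\pm1)$. By dominated convergence, their sum tends to $u_*^2$ times the second-order perturbation series for $-\mu_0''(\xi)/2$. Hence
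\begin{equation}
\Dt\longrightarrow\frac{v_0^2\ell^2}{D}\Bigl[\frac{8}{945}-\frac{u_*^2}{2}\,\mu_0''(\xi)\Bigr],
\qquad \sqrt{\mu_0(\xi)}\,\tan\sqrt{\mu_0(\xi)}=\xi .
\end{equation}
Since $\mu_0''(0)=-2/3$, the bracket at $\xi=0$ is $7.95$ times $8/945$, in agreement with \cite{doshi,chatwin}. For large $\xi$ we have $\mu_0''(\xi)\simeq-\pi^2/\xi^3$, and the side-wall contribution dies out as $(\alpha W)^{-3}$.

To summarize, in a convex absorbing duct the linear growth of the cumulants sets in on the scale of the lifetime, however long the mixing time may be, and parallel plates describe all slender shapes. The quantity $\lambda_0$ that fixes the errors in \eqref{eq:main} can be read off from the late decay of the particle number. We have not tried to evaluate the absolute constants, or to optimize the power of $\beta$ in \eqref{eq:BE}. The finite-time bounds assume an injection spread over the cross-section, and do not cover a point source placed in a thin edge of the duct. The results \eqref{eq:univ} and \eqref{eq:DT} on the growth rates do not depend on the injection.

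\end{document}
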